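\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ai}{Ai}
\newcommand{\one}{\mathbf{1}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}

\begin{document}

\title[The rate of convergence to the Airy process]
{Discrete polynuclear growth and the optimal rate of convergence to the Airy process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the rate in Johansson's functional limit theorem for discrete polynuclear growth. On a bounded interval, the Prokhorov distance and the Wasserstein distance $W_1$ from the rescaled height function to the Airy process minus a parabola both have exact order $N^{-1/3}\log N$. The same holds jointly for any fixed number of layers. The proof uses a Fredholm determinant formula for the Wiener density of the top curves of the Airy line ensemble.
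\end{abstract}

\maketitle

\section{Introduction and results}
\subsection{Discrete polynuclear growth}
The Airy process is by now known to be the scaling limit of many growth models in $1+1$ dimensions. Much less is known about the accuracy of this approximation. Here we find the order of the error for the discrete polynuclear growth (PNG) model, whose functional limit theorem was proved by Johansson, \cite{Jo2}.

Let $0<q<1$, $\alpha=\sqrt q$, and let $w(i,j)$, $i,j\ge1$, be independent with $\PP[w(i,j)=m]=(1-q)q^m$, $m\ge0$. Write $\lambda(m,n)$ for the Robinson--Schensted--Knuth shape of $(w(i,j))_{i\le m,j\le n}$. Its first row is the {\it last-passage time} $G(m,n)$, the largest weight of an up/right path from $(1,1)$ to $(m,n)$. The {\it layers} of the PNG model at time $2N-1$ are
\begin{align*}
X_i(2u)&=\lambda_i(N+u,N-u)-i+1,\\
X_i(2u+1)&=\lambda_i(N+u,N-u-1)-i+1 .
\end{align*}
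Set
\[
a=\frac{2\alpha}{1-\alpha},\quad \sigma=\frac{\alpha}{(1-\alpha)^2},\quad
d=\frac{\alpha^{1/3}(1+\alpha)^{1/3}}{1-\alpha},\quad
\delta=\frac1{dN^{1/3}},\quad \tau=\sigma\delta^2,
\]
and define the rescaled layers by
\begin{equation}\label{HN}
H_{N,i}(u\tau)=\delta\,(X_i(2u)-aN)
\end{equation}
and linear interpolation. This is the normalization of sect.~5 of \cite{Jo2}. Let $\mathcal A_1>\mathcal A_2>\cdots$ be the {\it Airy line ensemble}, \cite{PS}, \cite{CH}, so that $\mathcal A_1$ is the Airy process, and put $H_i(t)=\mathcal A_i(t)-t^2$. Fix $T>0$ and $k\ge1$. We regard $H_N=(H_{N,1},\dots,H_{N,k})$ and $H=(H_1,\dots,H_k)$ as elements of $C[-T,T]^k$, with the supremum norm $\|\cdot\|$.

Theorem 1.2 of \cite{Jo2}, which extends work of Pr\"ahofer and Spohn, \cite{PS}, says that $H_{N,1}$ converges weakly to $H_1$. Later results enlarge the limiting object and the class of models. Locally uniform convergence to the line ensemble was proved in \cite{CH} and \cite{DNV}, convergence to the directed landscape in \cite{DOV} and \cite{DV}, and a general characterization of the limit in \cite{AH}. These limit theorems come without a rate. Sharp rates are known for one-point distributions in related problems, see e.g.\ \cite{JM}, \cite{SX}, \cite{Bo}. At the level of processes, couplings have been used to prove convergence for Dyson's Brownian motion, \cite{La}, and for a slowly growing number of ordered random walks, \cite{DFW}. We know of no earlier rate for the process in a last-passage model. Put
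\[
\epsilon_N=N^{-1/3}\log N .
\]

\begin{theorem}\label{T1}
There are constants $C,c>0$, depending only on $q,T,k$, such that the following holds for all large $N$.

(i) There is a coupling of $H_N$ and $H$ with
\[
\PP[\|H_N-H\|>C\epsilon_N]\le C\epsilon_N\quad\text{and}\quad \EE\|H_N-H\|\le C\epsilon_N .
\]

(ii) In every coupling, $\PP[\|H_{N,1}-H_1\|\ge c\epsilon_N]\ge1-C\epsilon_N$.

\noindent Consequently the Prokhorov distance and the Wasserstein distance $W_1$ between the laws of $H_N$ and $H$ both lie in $[c\epsilon_N/2,C\epsilon_N]$.
\end{theorem}

In the original units, the passage times $G(N+u,N-u)$, $|u|\le T/\tau$, can be approximated simultaneously by one Airy process with a mean maximal error of order $\log N$, and this order cannot be improved. The theorem is proved in section 5.2.

It also gives bounds of Berry--Esseen type. Call $\mathcal E\subseteq C[-T,T]^k$ {\it increasing} if $g\in\mathcal E$ and $g'\ge g$ imply $g'\in\mathcal E$. Let $K_N^T$ and $K^T$ be the leftmost points of maximum of $H_{N,1}$ and $H_1$ in $[-T,T]$.

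\begin{corollary}\label{C1}
For large $N$, uniformly over increasing Borel sets $\mathcal E$ and over $t$,
\[
|\PP[H_N\in\mathcal E]-\PP[H\in\mathcal E]|\le C\epsilon_N,\qquad
|\PP[K_N^T\le t]-\PP[K^T\le t]|\le C\epsilon_N .
\]
\end{corollary}

The first bound covers all finite-dimensional distribution functions in $[-T,T]$, with a constant independent of the number and spacing of the times.

Theorem \ref{T1} is an analogue of the Koml\'os--Major--Tusn\'ady (KMT) theorem, \cite{KMT}. It is weaker in one respect, namely the size of the exceptional event. We expect the following.

\begin{conjecture}
For each $p>0$ there are a constant $C$ and couplings with $\PP[\|H_N-H\|>C\epsilon_N]\le N^{-p}$ for large $N$.
\end{conjecture}

We do not prove this, since our method compares densities only in $L^1$. Nor do we treat intervals that grow with $N$.

\subsection{Densities given by Fredholm determinants}
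Let $B$ be a Brownian motion on $[-T,T]$ with variance $2$ and $B(-T)=0$. Let $\WW$ be the $\sigma$-finite law of $\omega=x+B$ when $x$ has Lebesgue measure. We write $\omega^\pm=\omega(\pm T)$, and $\omega\prec g$ if $\omega(t)<g(t)$ for all $t$. Set
\[
\psi_t(\xi)=e^{-t\xi-2t^3/3}\Ai(\xi+t^2),\qquad v_\xi(s)=\psi_T(\xi+s),\quad s\ge0 .
\]
Denote by $\ba\otimes\bb$ the operator with kernel $\ba(s)\bb(s')$. For $g\in C[-T,T]$ define the {\it hitting operator} on $L^2(0,\infty)$ by
\begin{equation}\label{Mg}
M_g=\int\one[\omega\not\prec g]\;v_{\omega^-}\otimes v_{\omega^+}\,d\WW(\omega).
\end{equation}
For a trace class operator $M$ and $k$-tuples of vectors $\ba,\bb$, set
\begin{equation}\label{cD}
\cD(M;\ba,\bb)=\partial_{z_1}\cdots\partial_{z_k}\det\Big(I-M+\sum_{i=1}^kz_i\,\ba_i\otimes\bb_i\Big).
\end{equation}
The determinant is affine in each $z_i$, and $\cD$ is linear in each $\ba_i$ and $\bb_i$. For a $k$-tuple of paths $g$ we write $v_{g^\pm}=(v_{g_1^\pm},\dots,v_{g_k^\pm})$.

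\begin{theorem}\label{T2}
The law of $H$ has, with respect to $\WW^{\otimes k}$, the density
\[
D(g)=\one[g_1\succ\dots\succ g_k]\,\cD(M_{g_k};v_{g^-},v_{g^+}).
\]
\end{theorem}

The determinant $\det(I-M_g)$ is a form of the continuum statistic of Corwin, Quastel and Remenik, \cite{CQR}, see also \cite{BCR} and \cite{MQR}. Theorem \ref{T2} is a path space version of the formulas for Janossy densities, \cite{BS}. The existence of a density goes back to \cite{CH}, and sharp estimates for it were obtained by other means in \cite{Da}.

The layers $X_i$ have a density of the same form with respect to free random walks. We apply the KMT coupling twice, once to the argument of the density and once to the path inside the hitting operator. The main difficulty is that the norm of $M_g$ can be exponentially large when $g$ is low, so that the usual continuity estimate for determinants is far from integrable. Proposition \ref{Pkey} replaces it by a bound that decays.

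The paper is organized as follows. Section 2 contains this bound and the proof of theorem \ref{T2}. The discrete density is computed in sect.~3, and the necessary asymptotics are in sect.~4. The coupling is constructed in sect.~5. Throughout, $N$ is large, $C,c>0$ depend only on $q,T,k$ and may change from line to line, $y_\pm=\max(\pm y,0)$, and
\[
\eta=T(1+4\sigma)+2,\qquad U=\lceil T/\tau\rceil,\qquad R=\frac{\log N}{20\eta}.
\]

\section{Determinantal measures on paths}
\subsection{General theory}
Let $\rho$ be a $\sigma$-finite measure on a space of paths $\omega$ with real end points $\omega^\pm$ and a transitive order $\prec$. Let $\Theta_\gamma(x,y)$ be the density of $(\omega^-,\omega^+)$ under $\rho$ restricted to $\{\omega\prec\gamma\}$, with respect to Lebesgue or counting measure. We assume the {\it Karlin--McGregor property}: for $x_1>\dots>x_p$ and $y_1>\dots>y_p$, the determinant $\det(\Theta_\gamma(x_i,y_j))$ is the density of the end points under $\rho^{\otimes p}$ restricted to $\{\gamma\succ\omega_1\succ\dots\succ\omega_p\}$, and likewise without $\gamma$.

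Let $A_x\in\mathbb R^n$ be vectors with $\int|A_{\omega^-}||A_{\omega^+}|d\rho<\infty$, and consider the measure
\begin{equation}\label{ens}
\det(A_{\omega_j^-})_{j=1}^n\det(A_{\omega_j^+})_{j=1}^n\,\one[\omega_1\succ\dots\succ\omega_n]\prod_{j=1}^nd\rho(\omega_j).
\end{equation}
Put $Q=\int A_{\omega^-}\otimes A_{\omega^+}d\rho$, and let $Q_\gamma$ be the same integral over $\{\omega\not\prec\gamma\}$.

\begin{lemma}\label{Ltop}
The measure (\ref{ens}) has total mass $\det Q$. Its marginal on the first $k$ paths has, with respect to $\rho^{\otimes k}$, the density
\[
\one[\gamma_1\succ\dots\succ\gamma_k]\;\partial_{z_1}\cdots\partial_{z_k}
\det\Big(Q-Q_{\gamma_k}+\sum_{i=1}^kz_iA_{\gamma_i^-}\otimes A_{\gamma_i^+}\Big).
\]
\end{lemma}

\begin{proof}
The matrix in the determinant is the integral of $A_{\omega^-}\otimes A_{\omega^+}$ against $\one[\omega\prec\gamma_k]\rho+\sum z_i\delta_{\gamma_i}$. By the Cauchy--Binet (Heine) identity, the coefficient of $z_1\cdots z_k$ is
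\[
\frac1{(n-k)!}\int\prod_{\pm}\det(A_{\gamma_1^\pm},\dots,A_{\gamma_k^\pm},A_{\omega_{k+1}^\pm},\dots,A_{\omega_n^\pm})\prod_{j>k}\one[\omega_j\prec\gamma_k]\,d\rho(\omega_j).
\]
Order the left end points and the right end points separately. By antisymmetry we get the integral of the two determinants against $\det(\Theta_{\gamma_k}(x_i,y_j))$ over ordered $x$ and $y$. By the Karlin--McGregor property this is their integral over $\gamma_k\succ\omega_{k+1}\succ\dots\succ\omega_n$. The total mass is the case $k=0$.
\end{proof}

We write $\|\cdot\|_1$ for the trace norm and $\wedge^p$ for the exterior power, with $\|\wedge^0\Theta\|=1$.

\begin{lemma}\label{Lwedge}
For $n\times n$ matrices, $|\det(\Theta+E)|\le e^{\|E\|_1}\max_{0\le p\le n}\|\wedge^p\Theta\|$.
\end{lemma}

\begin{proof}
After multiplying on both sides by unitary matrices, $E$ is diagonal with its singular values $e_i$ as entries. Then $\det(\Theta+E)=\sum_J\det(\Theta_{J^c})\prod_{i\in J}e_i$, where $\Theta_{J^c}$ is a principal submatrix. Each minor is a matrix element of some $\wedge^p\Theta$, and $\prod(1+e_i)\le e^{\|E\|_1}$.
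\end{proof}

\subsection{The Airy line ensemble}
For $|t|\le T$ we have
\begin{equation}\label{psiint}
\psi_t(\xi)=\frac1{2\pi}\int_{\mathbb R}e^{\zeta^3/3-t\zeta^2-\xi\zeta}dy,\qquad\zeta=\eta+iy,
\end{equation}
and $|e^{\zeta^3/3-t\zeta^2}|\le Ce^{-y^2}$. Hence $|\psi_t(\xi)|+|\psi_t'(\xi)|\le Ce^{-\eta\xi}$ for all real $\xi$. For vectors and operators on $L^2(0,\infty)$ we use the weighted norms
\[
\|\ba\|_*=\|e^{Ts}\ba\|_{L^2},\qquad \|E\|_*=\|e^{Ts}Ee^{Ts}\|_1 .
\]
Thus $\|\ba\otimes\bb\|_*=\|\ba\|_*\|\bb\|_*$, $\|E\|_1\le\|E\|_*$, and
\begin{equation}\label{vbound}
\|v_\xi\|_*\le Ce^{-\eta\xi},\qquad
\|v_{\xi'}-v_\xi\|_*\le C|\xi'-\xi|e^{\eta|\xi'-\xi|}e^{-\eta\xi}.
\end{equation}
The integrand in (\ref{Mg}) vanishes unless $x\ge\min g-\|B\|$, so the integral converges absolutely in $\|\cdot\|_*$.

Let $-\theta_1>-\theta_2>\cdots$ be the zeros of $\Ai$, and set
\[
\kappa(g)=\exp\Big(-2T\sum_{i\ge1}(m-\theta_i)_+\Big),\qquad m=-\max_{|t|\le T}(g(t)+t^2).
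\]
The sum is nonnegative and at least $j(m-\theta_j)$ for every $j$. Therefore
\begin{equation}\label{kappa}
\kappa(g)\le C_p\,e^{-p(\max g)_-}\quad\text{for every }p>0 .
\end{equation}

\begin{proposition}\label{Pkey}
If $g\in C[-T,T]$ and $\|E\|_*<\infty$, then
\[
|\det(I-M_g+E)|\le\kappa(g)\,e^{\|E\|_*}.
\]
\end{proposition}

The proof expresses the fact, familiar from the fermionic description in \cite{PS}, that the filled Fermi sea has the lowest energy among states with any number of particles.

We first record two consequences. Use Cauchy's estimate on the circles $|z_i|=(\|\ba_i\|_*\|\bb_i\|_*)^{-1}$, and then the Schwarz lemma along the complex line through $E$. For $\|E\|_*\le1$ this gives
\begin{align}
|\cD(M_g+E;\ba,\bb)|&\le C\kappa(g)\prod_i\|\ba_i\|_*\|\bb_i\|_*,\label{D1}\\
|\cD(M_g+E;\ba,\bb)-\cD(M_g;\ba,\bb)|&\le C\|E\|_*\,\kappa(g)\prod_i\|\ba_i\|_*\|\bb_i\|_*.\label{D2}
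\end{align}
For a $k$-tuple of paths $g_i=x_i+B_i$, where $x_i=g_i^-$, put
\[
V_0(g)=\kappa(g_k)\prod_{i=1}^ke^{-\eta(g_i^-+g_i^+)},\qquad
V(g)=\exp\sum_{i=1}^k\big(-|x_i|+C_1\|B_i\|\big).
\]
The function $V$ is $\WW^{\otimes k}$-integrable. If the constant $C_1$ is large enough, then
\begin{equation}\label{V}
(1+\|g\|)\,e^{8\eta(\min g_k)_-}V_0(g)\le CV(g)\quad\text{whenever $x_i\ge x_k-1$ for all $i$.}
\end{equation}
Indeed, $-2\eta x_i\le-2\eta|x_i|+4\eta((x_k)_-+1)$, both $(\min g_k)_-$ and $(\max g_k)_-$ are within $\|B_k\|$ of $(x_k)_-$, and we can take $p=(4k+8)\eta$ in (\ref{kappa}).

\begin{proof}[Proof of proposition \ref{Pkey} and theorem \ref{T2}]
{\it Step 1: finitely many paths.} Put $L=\theta_n$, $s_i=\theta_n-\theta_i$ and $\mu_i=\Ai'(-\theta_i)^{-2}$. The operator $\mathcal H=-\partial_x^2+x$ on $(-L,\infty)$, with a Dirichlet condition at $-L$, has the orthonormal eigenbasis $\phi_i(x)=\sqrt{\mu_i}\Ai(x+s_i)$ with eigenvalues $-s_i$. These are nonpositive exactly for $i\le n$.

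The {\it Dyson Ferrari--Spohn diffusion}, \cite{IVW}, is the stationary diffusion on $\{x_1>\dots>x_n>-L\}$ with generator $\nabla^2+2\nabla\log|\det(\phi_i(x_j))_{i,j\le n}|\cdot\nabla$. As $n\to\infty$ it converges weakly, uniformly on compact sets, to the Airy line ensemble. This is theorem 1 of \cite{DS}, which extends \cite{FS}. The time change made there is included in our generator, and the shift $(3\pi n/2)^{2/3}$ used there equals $L+o(1)$.

The diffusion is the ground state transform of $n$ non-colliding particles with Hamiltonian $\mathcal H$. By the Feynman--Kac formula its law on $[-T,T]$ is
\[
e^{-2T\sum_{i\le n}s_i}\prod_\pm\det(\phi_i(\tilde\omega_j^\pm))\,\one[\tilde\omega_1\succ\dots\succ\tilde\omega_n\succ-L]\prod_je^{-\int\tilde\omega_jdt}d\WW(\tilde\omega_j).
\]
Write $\tilde\omega(t)=\omega(t)+t^2$. The Cameron--Martin formula and an integration by parts give
\[
e^{-\int\tilde\omega\,dt}d\WW(\tilde\omega)=e^{-T(\omega^-+\omega^+)-4T^3/3}d\WW(\omega).
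\]
Hence the paths $\omega_j$ have the law (\ref{ens}), where $\rho$ is $\WW$ restricted to $\{\omega\succ-L-t^2\}$ and $A_\xi=(\sqrt{\mu_i}\,\psi_T(\xi+s_i))_{i\le n}$. The Karlin--McGregor property is the usual one for killed Brownian motion.

Let $\Sigma=\operatorname{diag}(s_1,\dots,s_n)$. Let $\mathcal T_g$ be the Feynman--Kac operator of $\mathcal H$ over $[-T,T]$ with additional killing at the curve $g(t)+t^2$, and let $\Theta=(\langle\phi_i,\mathcal T_g\phi_j\rangle)_{i,j\le n}$. The same change of variables shows that
\begin{equation}\label{QT}
Q=I,\qquad I-Q_g=e^{-T\Sigma}\,\Theta\, e^{-T\Sigma}.
\end{equation}

{\it Step 2: the bound for finite $n$.} Suppose that $m<L$. Let $\mathcal H'$ be the Dirichlet operator $-\partial_x^2+x$ on $(-L,-m)$, with eigenvalues $\beta_1<\beta_2<\cdots$. By the Karlin--McGregor theorem, $\wedge^p\mathcal T_g$ is an integral operator on ordered $p$-tuples, and its kernel is the weight of $p$ non-colliding paths between $-L$ and $g(t)+t^2$. Since $g(t)+t^2\le-m$, this nonnegative kernel is at most that of $\wedge^pe^{-2T\mathcal H'}$. Also $\Theta$ is a compression of $\mathcal T_g$. So for every $p$,
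\[
\|\wedge^p\Theta\|\le e^{-2T(\beta_1+\dots+\beta_p)}\le e^{2T\sum_i(\beta_i)_-}.
\]
An additional Dirichlet condition at $-m$ raises the eigenvalues of $\mathcal H$. It splits $\mathcal H$ into $\mathcal H'$ and an operator on $(-m,\infty)$ with eigenvalues $\theta_i-m$. Consequently
\[
\sum_{i\le n}s_i\ge\sum_i(\beta_i)_-+\sum_i(m-\theta_i)_+ .
\]
Now (\ref{QT}) and lemma \ref{Lwedge} give, for every $n\times n$ matrix $E$,
\begin{equation}\label{keyn}
|\det(I-Q_g+E)|\le\kappa(g)\exp\|e^{T\Sigma}Ee^{T\Sigma}\|_1 .
\end{equation}

{\it Step 3: the limit.} Identify $\mathbb C^n$ with $L^2(\nu_n)$, where $\nu_n=\sum_{i\le n}\mu_i\delta_{s_i}$. Then $A_\xi$ becomes $v_\xi$. The standard asymptotics of the Airy function give $\mu_i\sim\theta_{i+1}-\theta_i\sim\pi\theta_i^{-1/2}$ as $i\to\infty$. So $\nu_n$ converges vaguely to Lebesgue measure on $[0,\infty)$ and gives uniformly bounded mass to unit intervals.

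The kernel of $Q_g$ is (\ref{Mg}) with the extra restriction $\omega\succ-L-t^2$. It is continuous, is bounded by $C_ge^{-\eta(s+s')}$, and converges uniformly to the kernel of $M_g$. Let $E=\sum\ba_j\otimes\bb_j$ be a finite sum of tensor products of continuous functions that are $O(e^{-\eta s})$. By Hadamard's inequality we can pass to the limit term by term in the Fredholm series:
\begin{equation}\label{detconv}
\det(I-Q_g+E)_{L^2(\nu_n)}\to\det(I-M_g+E)_{L^2(0,\infty)} .
\end{equation}
By (\ref{keyn}) the limit has modulus at most $\kappa(g)\exp\sum\|\ba_j\|_*\|\bb_j\|_*$. For general $E$, the singular value decomposition of $e^{Ts}Ee^{Ts}$ gives $E=\sum\ba_j\otimes\bb_j$ with $\sum\|\ba_j\|_*\|\bb_j\|_*=\|E\|_*$. Truncating the sum and approximating the vectors in $\|\cdot\|_*$ proves the proposition.

Let $D^{(n)}$ be the density of $(\omega_1,\dots,\omega_k)$ given by lemma \ref{Ltop}. By (\ref{detconv}), $D^{(n)}\to D$ pointwise. Where $D^{(n)}\ne0$, the paths are ordered and $g_k\succ-L-t^2$, so (\ref{keyn}) applies to $g_k$. Cauchy's estimate and (\ref{V}) then give $D^{(n)}\le CV_0\le CV$, uniformly in $n$. By dominated convergence $D^{(n)}\to D$ in $L^1$. Since the weak limit is the law of $H$, the theorem follows.
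\end{proof}

For later use we note that (\ref{D1}) and (\ref{V}) give
\begin{equation}\label{DV}
(1+\|g\|)\,e^{8\eta(\min g_k)_-}D(g)\le CV(g).
\end{equation}

\section{The top layers of discrete PNG}
A {\it lattice path} is a map $\gamma:\{-2U,\dots,2U\}\to\mathbb Z$ whose value at each odd site is at most its values at the two neighbouring sites. Put $\gamma^\pm=\gamma(\pm2U)$ and
\[
\pi(\gamma)=\prod_{r=-2U}^{2U-1}(1-\alpha)\alpha^{|\gamma(r+1)-\gamma(r)|}.
\]
Thus $\pi$ describes a walk with alternating downward and upward geometric steps, whose starting point has counting measure. Write $\gamma'\prec\gamma$ if $\gamma'(r')<\gamma(r)$ whenever $|r-r'|\le1$. For strictly decreasing $x$ and $y$,
\[
\det(\alpha^{x_i-y_j}\one[x_i\ge y_j])=\alpha^{\sum(x_i-y_i)}\one[x_1\ge y_1>x_2\ge y_2>\cdots].
\]
The condition $\gamma'\prec\gamma$ restricts $\gamma'$ separately at each site. So the Cauchy--Binet identity shows that $\pi$ has the Karlin--McGregor property.

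Define $f_u:\mathbb Z\to\mathbb R$ by
\begin{equation}\label{Fu}
F_u(z)=(1-\alpha)^{-2u}\frac{(1-\alpha/z)^{N+u}}{(1-\alpha z)^{N-u}}=\sum_{x\in\mathbb Z}f_u(x)z^x,\qquad0<|z|<1/\alpha,
\end{equation}
and let $\mathbf f_x=(f_U(x+\ell))_{\ell\ge0}\in\ell^2$.

\begin{proposition}\label{Pdisc}
For lattice paths $\gamma_1,\dots,\gamma_k$, the probability that $X_i=\gamma_i$ on $\{-2U,\dots,2U\}$ for all $i\le k$ is
\[
\one[\gamma_1\succ\dots\succ\gamma_k]\;
\cD\Big(\sum_{\omega\not\prec\gamma_k}\pi(\omega)\,\mathbf f_{\omega^-}\otimes\mathbf f_{\omega^+};\ \mathbf f_{\gamma^-},\mathbf f_{\gamma^+}\Big)\prod_{i=1}^k\pi(\gamma_i).
\]
\end{proposition}

\begin{proof}
Let $\lambda^r$ be the partition with parts $X_i(r)+i-1$. The shapes along a down/right path form a Schur process, see \cite[theorem 5.2]{Jo3} or \cite{DY}. In our case this says that the $\lambda^r$ interlace, which means $X_1\succ X_2\succ\cdots$, and that their joint law is proportional to
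\begin{equation}\label{schur}
s_{\lambda^{-2U}}(\alpha,\dots,\alpha)\,s_{\lambda^{2U}}(\alpha,\dots,\alpha)\prod_{i,r}\alpha^{|\lambda_i^{r+1}-\lambda_i^r|}.
\end{equation}
Each Schur polynomial has $N-U$ variables.

Let $\sum_x h(x)z^x=(1-\alpha z)^{-(N-U)}$ and $\mathbf h_x=(h(x+\ell))_{\ell\ge0}$. Take $n>N+3U$, and consider (\ref{ens}) with $\rho=\pi$ and with $A_x$ the first $n$ entries of $\mathbf h_x$. Call $\omega_i(r)+i-1$ the $i$th part at site $r$. By the Jacobi--Trudi identity, the two determinants are the Schur polynomials in (\ref{schur}). They vanish unless the parts at $\pm2U$ form partitions of length at most $N-U$.

By interlacing, after $j$ pairs of steps the parts of index greater than $N-U+j$ are nonpositive, and those of index at most $n-j$ are nonnegative. Since $j\le2U$, the part of index $N+U+1$ vanishes identically. The weight therefore factors over the paths above it and the paths below it, and the first factor is proportional to (\ref{schur}). So after normalization the first $k$ paths have the law of $X_1,\dots,X_k$.

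The matrix $Q$ is the $n\times n$ section $\mathsf T_n$ of the Toeplitz operator $\mathsf T$ with the strictly positive symbol $(1-\alpha)^{4U}|1-\alpha z|^{-2(N+U)}$, $|z|=1$. Put
\[
Y=\sum_{\omega\not\prec\gamma_k}\pi(\omega)\,\mathbf h_{\omega^-}\otimes\mathbf h_{\omega^+}-\sum_iz_i\,\mathbf h_{\gamma_i^-}\otimes\mathbf h_{\gamma_i^+}.
\]
This series converges in trace norm. Indeed, $\|\mathbf h_x\|$ is bounded and decays exponentially as $x\to+\infty$, while the weight of the paths $\omega\not\prec\gamma_k$ starting at $x$ is at most $1$ and decays exponentially as $x\to-\infty$.

Let $\Pi_n$ be the projection onto the first $n$ coordinates. By lemma \ref{Ltop}, the required probability is $\one[\gamma_1\succ\dots\succ\gamma_k]\prod\pi(\gamma_i)$ times the coefficient of $z_1\cdots z_k$ in $\det(I-\mathsf T_n^{-1}\Pi_nY\Pi_n)$. Since $\mathsf T$ is bounded below by a positive constant, $\mathsf T_n^{-1}\Pi_n\to\mathsf T^{-1}$ strongly. Hence the determinant tends to $\det(I-\mathsf T^{-1}Y)$ as $n\to\infty$.

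Let $\Gamma=(1-\alpha)^{-2U}(I-\alpha\mathsf S)^{N+U}$, where $(\mathsf S\ba)(\ell)=\ba(\ell+1)$. This operator is invertible, and $\Gamma\mathbf h_x=\mathbf f_x$ by (\ref{Fu}). So $\Gamma\mathsf T\Gamma^t$ is the Toeplitz operator with symbol $|F_U(z)|^2(1-\alpha)^{4U}|1-\alpha z|^{-4U}=1$. It follows that $\mathsf T^{-1}=\Gamma^t\Gamma$ and $\det(I-\mathsf T^{-1}Y)=\det(I-\Gamma Y\Gamma^t)$, which proves the formula.
\end{proof}

\section{Asymptotics}
Set $\psi_u^N(\xi)=\delta^{-1}f_u(\lfloor aN+\xi/\delta\rfloor)$.

\begin{lemma}\label{Lpsi}
If $|t|\le T$ and $|t-u\tau|\le\tau$, then $|\psi_u^N(\xi)-\psi_t(\xi)|\le C\delta e^{-\eta\xi}$ for all $\xi\in\mathbb R$.
\end{lemma}

\begin{proof}
Since $|\psi_t'(\xi)|\le Ce^{-\eta\xi}$, we may assume that $aN+\xi/\delta$ is an integer. With $\zeta=\eta+iy$, Cauchy's formula gives
\[
\psi_u^N(\xi)=\frac1{2\pi}\int_{-\pi/\delta}^{\pi/\delta}I_N(\zeta)e^{-\xi\zeta}dy,\qquad
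I_N(\zeta)=F_u(e^{\delta\zeta})e^{-aN\delta\zeta}.
\]
Let
\[
\Lambda(z)=\log\frac{1-\alpha}{1-\alpha e^z}=\frac a2z+\frac\sigma2z^2+\frac{d^3}6z^3+\cdots .
\]
Then $\log F_u(e^z)=(N-u)\Lambda(z)-(N+u)\Lambda(-z)$. We have $Nd^3\delta^3=1$ and $u\sigma\delta^2=t+O(\delta^2)$, so
\begin{equation}\label{taylor}
\log I_N(\zeta)=\zeta^3/3-t\zeta^2+O(\delta^2|\zeta|^5),\qquad|y|\le\delta^{-1/4}.
\end{equation}

For the rest of the contour put $r=2(1-\cos\delta y)\in[0,4]$ and $b_\pm=\Lambda''(\pm\delta\eta)=\sigma\pm d^3\delta\eta+O(\delta^2)$. Since $|1-\alpha e^{\pm\delta\zeta}|^2=(1-\alpha e^{\pm\delta\eta})^2(1+b_\pm r)$,
\[
2\log|I_N(\zeta)/I_N(\eta)|=(N+u)\log(1+b_-r)-(N-u)\log(1+b_+r).
\]
The derivative of the right hand side in $r$ is
\[
\frac{N(b_--b_+)+u(b_++b_-+2b_+b_-r)}{(1+b_-r)(1+b_+r)} .
\]
The numerator is at most $\delta^{-2}(-2\eta+2T(1+4\sigma)+o(1))\le-\delta^{-2}$, and the denominator is bounded. As $r\ge c\delta^2y^2$, we get $|I_N(\zeta)|\le Ce^{-cy^2}$ for $|y|\le\pi/\delta$. Now compare with (\ref{psiint}), using (\ref{taylor}) for $|y|\le\delta^{-1/4}$ and the Gaussian bounds elsewhere.
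\end{proof}

The next lemma is needed only for the bound on the expectation in theorem \ref{T1}.

\begin{lemma}\label{Ltail}
$\PP[\min_{|r|\le2U}\delta(X_k(r)-aN)<1-R]\le N^{-10}$.
\end{lemma}

\begin{proof}
Let $x_0=\lceil aN+(1-R)/\delta\rceil$, and let $Z_u$ be the number of $i$ with $X_i(2u)\ge x_0$. Since $X_{k+1}\prec X_k$, the event in question implies that $Z_u\le k$ for some $|u|\le U$.

Expand $z/(z-w)$ in the correlation kernel of \cite[theorem 3.14]{Jo2}. This shows that $x$ is one of the points $X_i(2u)$ with probability $\sum_{\ell\ge0}f_u(x+\ell)f_{-u}(x+\ell)$. Choose $t$ as in lemma \ref{Lpsi}. Since $\psi_t(\xi)\psi_{-t}(\xi)=\Ai(\xi+t^2)^2$, that lemma gives
\begin{align*}
\EE Z_u&=\sum_{x\ge x_0}(x-x_0+1)f_u(x)f_{-u}(x)\\
&=\int_{1-R}^\infty(\xi+R-1)\Ai(\xi+t^2)^2d\xi+O(\delta e^{2\eta R})\ge cR^{3/2}.
\end{align*}
Up to a shift, the points $X_i(2u)$, $i\le N-|u|$, form the Meixner ensemble, \cite{Jo1}, and the other points are negative. This ensemble is determinantal with a self-adjoint kernel, so $Z_u$ is distributed as a sum of independent Bernoulli variables, \cite[theorem 7]{HKPV}. Hence
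\[
\PP[Z_u\le k]\le2^k\EE2^{-Z_u}\le2^ke^{-\EE Z_u/2}\le Ce^{-c(\log N)^{3/2}} .
\]
Summing over $u$ finishes the proof.
\end{proof}

\section{A quantitative functional limit theorem}
\subsection{Comparison of the densities}
We use the KMT theorem, \cite{KMT}, in the following form. A random walk $(S_j)$ with independent, identically distributed, centred steps having a finite moment generating function near $0$ can be coupled to a Brownian motion $W$ of the same variance so that
\[
\PP\Big[\max_{j\le n}|S_j-W(j)|>C\log n+y\Big]\le Ce^{-cy},\qquad y\ge0 .
\]

Let $S$ be the lattice path with law $\pi$ started from $S(-2U)=0$. Along the even sites, $\delta S$ is such a walk, with variance $2\tau$ per step. We use the theorem to couple it with $B$, matching the two starting times, and then fill in the odd sites according to their conditional law. Set
\[
\Delta=\delta+\sup\{|\delta S(r)-B(t)|\,;\,|r|\le2U,\ |t|\le T,\ |r\tau/2-t|\le2\tau\}.
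\]
In units of $\delta$, a single geometric step and the oscillation of $B$ over a time $3\tau$ both have exponential tails. A union bound therefore gives $\PP[\Delta>\delta(C\log N+y)]\le Ce^{-cy}$. In particular, for some constant $C_0$ and each fixed $p$,
\begin{equation}\label{Delta}
\begin{gathered}
\EE\Delta^2\le C\epsilon_N^2,\qquad\EE e^{p\Delta}\le C_p,\\
\PP[\Delta>C_0\epsilon_N]\le N^{-1},\qquad\PP[\Delta>N^{-1/6}]\le Ce^{-cN^{1/6}}.
\end{gathered}
\end{equation}

Let $\Omega$ be the space of triples $(x,S,B)$, with the measure $\QQ_1=dx\otimes\PP$. To each triple we associate
\[
\omega=x+B,\qquad\omega^N=\lfloor aN+x/\delta\rfloor+S,\qquad\hat\omega=\delta(\omega^N-aN).
\]
Then $\omega$ has law $\WW$, $\omega^N$ has law $\delta\pi$, and
\begin{equation}\label{close}
|\hat\omega(r)-\omega(t)|\le\Delta\quad\text{if }|r\tau/2-t|\le2\tau .
\end{equation}
Let $g,g^N,\hat g,\Delta'$ belong to a second triple. Two neighbouring sites can be compared with the same $t$ in (\ref{close}), and so
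\begin{equation}\label{order}
\one[\omega^N\prec g^N]=\one[\omega\prec g]\quad\text{unless}\quad|\max(\omega-g)|\le\Delta+\Delta'.
\end{equation}

For $\xi=\delta(x-aN)$ with $x\in\mathbb Z$, put $v_\xi^N(s)=\psi_U^N(\xi+s)$. The isometry from $\ell^2$ into $L^2(0,\infty)$ taking $\ba$ to $\delta^{-1/2}\ba(\lfloor s/\delta\rfloor)$ sends $\mathbf f_x$ to $\delta^{1/2}v_\xi^N$. It turns the operator in proposition \ref{Pdisc} into
\[
M^N_\gamma=\int\one[\omega^N\not\prec\gamma]\;v^N_{\hat\omega^-}\otimes v^N_{\hat\omega^+}\,d\QQ_1 ,
\]
with $\gamma=\gamma_k$. By lemma \ref{Lpsi}, (\ref{vbound}) and (\ref{close}),
\begin{equation}\label{vN}
\|v^N_{\hat\omega^\pm}\|_*\le Ce^{\eta\Delta-\eta\omega^\pm},\qquad
\|v^N_{\hat\omega^\pm}-v_{\omega^\pm}\|_*\le C\Delta e^{\eta\Delta-\eta\omega^\pm}.
\end{equation}

\begin{lemma}\label{LM}
We always have $\|M^N_{g^N}\|_1\le Ce^{2\eta(\min\hat g)_-}$. If $\Delta'\le1$, then
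\[
\|M^N_{g^N}-M_g\|_*\le C(\epsilon_N+\Delta')e^{2\eta(\min g)_-}.
\]
\end{lemma}

\begin{proof}
Write both operators as integrals over $\Omega$, and first fix $(S,B)$. By (\ref{vbound}) and (\ref{vN}), the tensors $v_{\omega^-}\otimes v_{\omega^+}$ and $v^N_{\hat\omega^-}\otimes v^N_{\hat\omega^+}$ have $*$-norm at most
\[
Ce^{-2\eta x+\eta\|B\|+2\eta\Delta},
\]
and the norm of their difference is at most $C\Delta$ times this. If $\omega^N\not\prec g^N$, then $x\ge\min\hat g-\|B\|-\Delta$. Integration gives the first bound.

Put $x_*=\min(g-B)\ge\min g-\|B\|$, so that $\max(\omega-g)=x-x_*$. By (\ref{order}) the two indicators agree unless $|x-x_*|\le\Delta+\Delta'$, and both vanish for $x<x_*-\Delta-\Delta'$. So the $x$-integral of the $*$-norm of the difference of the integrands is at most
\[
C(\Delta+\Delta')e^{-2\eta\min g+3\eta\|B\|+4\eta\Delta}.
\]
Take the expectation, using the Cauchy--Schwarz inequality and (\ref{Delta}).
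\end{proof}

We now work on $\Omega^k$ with the measure $\QQ=\QQ_1^{\otimes k}$. The objects belonging to the $i$th coordinate are denoted by $x_i,S_i,B_i,g_i,g_i^N,\hat g_i,\Delta_i$, and $\Delta_*=\max_i\Delta_i$. Set $D=D(g)$ and
\[
D_N=\one[g_1^N\succ\dots\succ g_k^N]\,\cD(M^N_{g_k^N};v^N_{\hat g^-},v^N_{\hat g^+}).
\]
By theorem \ref{T2} and proposition \ref{Pdisc}, both $D\QQ$ and $D_N\QQ$ are probability measures. Under the first, $g$ has the law of $H$. Under the second, $g^N$ has the law of $(X_1,\dots,X_k)$. For a function $Y\ge0$ of the variables $(S_i,B_i)$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
\int YV\,d\QQ\le C(\EE Y^2)^{1/2}.
\end{equation}
Define
\[
\cG=\{\Delta_*\le N^{-1/6},\ \min g_k\ge-R\},
\]
and note that $e^{2\eta R}=N^{1/10}$.

\begin{lemma}\label{Lmain}
We have
\[
\int_{\cG}(1+\|g\|)|D_N-D|\,d\QQ+\int_{\cG^c}(1+\|g\|)D\,d\QQ\le C\epsilon_N,\qquad
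\int_{\cG^c}D_N\,d\QQ\le2N^{-10}.
\]
\end{lemma}

\begin{proof}
On $\cG$, lemma \ref{LM} gives $\|M^N_{g_k^N}-M_{g_k}\|_*\le CN^{-1/6+1/10}\le1$. We can therefore use (\ref{D1}) and (\ref{D2}), and replace the vectors one at a time by means of (\ref{vN}) and multilinearity. This shows that the factors $\cD$ in $D$ and $D_N$ are both bounded by $CV_0$, and that they differ by at most
\[
C(\epsilon_N+\Delta_*)e^{2\eta(\min g_k)_-}V_0 .
\]
By (\ref{order}), the ordering indicators in $D$ and $D_N$ agree outside
\[
\mathcal N=\bigcup_{i<k}\{|\max(g_{i+1}-g_i)|\le2\Delta_*\}.
\]
If either indicator is nonzero, then $x_i\ge x_k-2k\Delta_*\ge x_k-1$ for all $i$. So (\ref{V}) applies, and
\[
(1+\|g\|)|D_N-D|\le C(\epsilon_N+\Delta_*+\one_{\mathcal N})V\quad\text{on }\cG .
\]
When the other variables are fixed, the $i$th set in $\mathcal N$ confines $x_i$ to an interval of length $4\Delta_*$. Hence $\int_{\mathcal N}Vd\QQ\le C\int\Delta_*Vd\QQ$. By (\ref{CS}) and (\ref{Delta}), the integral over $\cG$ is at most $C\epsilon_N$.

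By (\ref{DV}), (\ref{CS}) and (\ref{Delta}), the integral of $(1+\|g\|)D$ over $\cG^c$ is at most $Ce^{-8\eta R}+Ce^{-cN^{1/6}}\le CN^{-2/5}$.

Finally, $\cG^c$ is contained in the union of
\[
\{\min\hat g_k<1-R\}\quad\text{and}\quad\{\min\hat g_k\ge1-R,\ \Delta_*>N^{-1/6}\}.
\]
The first set has $D_N\QQ$-measure at most $N^{-10}$ by lemma \ref{Ltail}. On the second, $D_N$ vanishes unless all $x_i\ge-R$. The bound $|\det(I+E)|\le e^{\|E\|_1}$, Cauchy's estimate, lemma \ref{LM} and (\ref{vN}) give there
\[
D_N\le e^{CN^{1/10}}\prod_ie^{-2\eta x_i+\eta\|B_i\|+2\eta\Delta_i}.
\]
By (\ref{Delta}) and the Cauchy--Schwarz inequality, the second set has measure at most $\exp(CN^{1/10}-cN^{1/6})\le N^{-10}$.
\end{proof}

\subsection{The upper and the lower bound}
\begin{proof}[Proof of theorem \ref{T1}]
(i) Choose two random points of $\Omega^k$ with laws $D\QQ$ and $D_N\QQ$ as follows. They coincide on a part of the probability space where their common law is $\one_{\cG}\min(D,D_N)\QQ$. The remaining masses are coupled arbitrarily. Let $H$ be the $g$ of the first point, and construct $H_N$ from the $g^N$ of the second by (\ref{HN}).

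On the common part, $\|H_N-H\|\le\Delta_*$ by (\ref{close}). Therefore
\[
\PP[\|H_N-H\|>C_0\epsilon_N]\le\int_{\{\Delta_*>C_0\epsilon_N\}}D\,d\QQ+\int_{\cG}|D_N-D|\,d\QQ+\int_{\cG^c}D\,d\QQ .
\]
The first term is at most $CN^{-1/2}$ by (\ref{DV}), (\ref{CS}) and (\ref{Delta}). The others are at most $C\epsilon_N$ by lemma \ref{Lmain}.

Off the common part we use $\|H_N-H\|\le\|H_N\|+\|H\|$. At a point of $\cG$, the interpolation of $\hat g$ has norm at most $1+\|g\|$. Hence
\begin{align*}
\EE\|H_N-H\|\le{}&\int\Delta_*D\,d\QQ+2\int_{\cG}(1+\|g\|)|D_N-D|\,d\QQ\\
&+\int_{\cG^c}\|g\|D\,d\QQ+\Big(\EE\|H_N\|^2\int_{\cG^c}D_N\,d\QQ\Big)^{1/2}.
\end{align*}
The first three terms are $O(\epsilon_N)$. All the parts of our partitions lie between $0$ and $\sum_{i,j\le2N}w(i,j)$, so $\EE\|H_N\|^2\le CN^4$ and the last term is $O(N^{-3})$.

(ii) Consider the $u$ with $[u\tau,(u+1)\tau]\subseteq[-T,T]$. There are at least $cN^{2/3}$ of them. Put $c_1=(2\log(1/\alpha))^{-1}$. The increments $S_1(2u+2)-S_1(2u)$ are independent, and each exceeds $c_1\log N$ with probability at least $cN^{-1/2}$. So the event $\mathcal E$ that none of them does has probability at most $e^{-cN^{1/6}}$. By lemma \ref{Lmain}, (\ref{DV}) and (\ref{CS}),
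\[
\int_{\mathcal E}D_N\,d\QQ\le\int_{\mathcal E}D\,d\QQ+C\epsilon_N\le C\epsilon_N .
\]
Thus, with probability at least $1-C\epsilon_N$, the function $H_{N,1}$ increases by more than $c_1\delta\log N$ over one of these intervals.

On the other hand, with probability at least $1-N^{-1}$, all the increments of $B_1$ over these intervals are at most $C\delta\sqrt{\log N}$. By (\ref{DV}) and (\ref{CS}), the same holds for $H_1$ with probability at least $1-CN^{-1/2}$. Each of these two events concerns only one marginal. So in any coupling, with probability at least $1-C\epsilon_N$,
\[
2\|H_{N,1}-H_1\|\ge\delta\big(c_1\log N-C\sqrt{\log N}\big)\ge c\epsilon_N .
\]

The claim about $W_1$ follows from its definition. The claim about the Prokhorov distance follows from Strassen's theorem, which identifies it with the infimum of the $r$ for which some coupling has $\PP[\|H_N-H\|>r]\le r$.
\end{proof}

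\subsection{Distribution functions and transversal fluctuations}
\begin{proof}[Proof of corollary \ref{C1}]
Use the coupling of theorem \ref{T1}(i), and put $r=C\epsilon_N$. If $\mathcal E$ is increasing, then
\[
|\PP[H_N\in\mathcal E]-\PP[H\in\mathcal E]|\le r+\PP[H+r\in\mathcal E,\ H-r\notin\mathcal E].
\]
Fix the $B_i$ and the differences $x_i-x_1$. The last event then confines $x_1$ to an interval of length $2r$. Since $\sum|x_i|\ge k^{-1}\sum|x_i-x_1|$, the bound $D\le CV$ shows that its probability is at most $Cr$.

For $|t|\le T$, we have $K^T\le t$ exactly when
\[
Y_t=\max_{[-T,t]}H_1-\max_{[t,T]}H_1\ge0,
\]
and similarly for $K_N^T$. So the second difference in the corollary is at most $r+\PP[|Y_t|\le2r]$.

By \cite[corollary 1.3]{Da}, the law of $H_1-H_1(0)$ on $[0,2T]$ has a bounded density with respect to Brownian motion of variance $2$. Since $\mathcal A_1$ is stationary, the law of $H_1-H_1(-T)$ on $[-T,T]$ has a bounded density with respect to such a Brownian motion with drift $2T$. For the latter, $Y_t$ is the difference of two independent maxima of Brownian motions with drift $\pm2T$. One of these is taken over an interval with length in $[T,2T]$, and so has a density bounded uniformly in $t$. Hence $\PP[|Y_t|\le2r]\le Cr$.
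\end{proof}

\end{document}
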